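\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Para}[Thm]{}

\newcommand{\X}{\mathscr{X}}
\newcommand{\uX}{\underline{\mathscr{X}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\ctimes}{\mathbin{\widehat{\otimes}}}

\title{Pettis linear spaces as quotients of complete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lucyshyn-Wright's theorem on vector-valued
integration in closed categories: a separated linear space admits Pettis
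integrals of accessible distributions if and only if it is distributionally
complete, and such spaces form a symmetric monoidal closed reflective
subcategory. The proof passes through a third condition, that the space be a
quotient of a functionally complete space by a linear map with a possibly
nonlinear section. It uses no factorization systems, and it requires the
underlying-space functor only to be faithful, rather than monadic. We also
recover the description of these spaces as separated algebras of the
distribution monad, and the Fubini theorems.
\end{abstract}

\section{Introduction}

In his dissertation \cite{Lu:Th}, building on ideas of Lawvere and Kock (see
\cite{Kock:Dist}), Lucyshyn-Wright compares three ways of integrating
vector-valued maps against distributions in a closed category. The central
result, Theorem 8.10.2 there, identifies the spaces in which integration is
possible and shows that they form a symmetric monoidal closed reflective
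subcategory. Our purpose is to prove it directly from the definitions. It
appears below as Theorem \ref{thm:main}, and its two companion results as
Theorems \ref{thm:alg} and \ref{thm:fub}.

\subsection*{Completeness}

Let $\sL$ be a closed category of \emph{linear spaces} over a closed category
$\X$ of \emph{spaces}, such as convergence vector spaces over convergence
spaces. A linear space is \emph{separated} if it embeds in its double dual. It
is \emph{functionally complete} if it is orthogonal to every linear map whose
dual is invertible. The \emph{accessible distributions} on a space $X$ form the
functional completion $\tD X$ of the free linear space on $X$.

Functional completion is a linear counterpart of the \emph{repletion} of Hyland
and Taylor (see \cite{HM}), which is likewise found inside a double dual. In
\cite{Lu:Th}, and in the later and more general account \cite{Lu:Compl}, such
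completions are obtained from an enriched factorization system of dense maps
and closed embeddings, following Day \cite{Day:Factn} and
Cassidy--H\'ebert--Kelly \cite{CHK}. We use instead the intersection argument
of Freyd's special adjoint functor theorem \cite[V.8]{ML}, inside the double
dual. One proposition (\ref{prop:refl}) then supplies both of the completions
that we need.

\subsection*{Vector-valued integration}

Given a separated linear space $E$, one may ask that the weak integrals of
$E$-valued maps, which lie in $E^{**}$, should lie in $E$. Then $E$ is
\emph{Pettis}. One may ask instead that maps $X\to E$ extend uniquely to linear
maps $\tD X\to E$, in the enriched sense. Then $E$ is \emph{distributionally
complete}. Lastly, one may ask that $E$ underlie a $\tD$-algebra.

The comparison in \cite[\S\S8.8--8.10]{Lu:Th} has three stages. To pass from the
first condition to the second, one shows that Pettis spaces are algebras and
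that the resulting enriched functor is fully faithful. For the converse, one
constructs a second completion monad and compares it with the first by density
and closure. The third condition is treated by a further argument. We know of
no other proof. Peterseim \cite{Pe} develops a related theory, with a comparison
to the Pettis integral, in the particular setting of $hk$-spaces.

We replace these stages by the following criterion.
\begin{quotation}
\noindent\emph{A separated linear space $E$ is distributionally complete as soon
as there is a linear map $c:C\to E$, with $C$ functionally complete, that has a
section in $\X$.}
\end{quotation}
Indeed, $E$ then sits between two complete spaces, $C\to E\to E^{**}$. Extensions
into $E$ exist because of the first and are unique because of the second. A
Pettis structure and an algebra structure are both maps $c$ of this kind, with
the Dirac map as section. The criterion and its use are the contribution of
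this paper. The arguments for the tensor product (\ref{prop:day}) and for
commutativity (\ref{thm:fub}) are those of Day \cite{Day:Refl} and Kock
\cite{Kock:Str}, and we write them out.

\section{Preliminaries}

In this section we fix the setting and collect the standard facts that we use.
No result of \cite{Lu:Th} is assumed.

\begin{Para}\label{par:data}
Let $(\X,\boxtimes,I)$ and $(\sL,\otimes,R)$ be symmetric monoidal closed
categories, with internal homs $\uX(X,Y)$ and $[A,B]$. Let
$F\dashv G:\sL\to\X$ be a symmetric monoidal adjunction, with unit $\eta$ and
counit $\varepsilon$. We assume that
\begin{enumerate}
\item $G$ is faithful, so that $G$ reflects epimorphisms and each
$\varepsilon_A$ is epi;
\item $\sL$ is \emph{finitely well-complete}: it has finite limits and
intersections of arbitrary class-indexed families of strong monomorphisms.
\end{enumerate}
Objects and morphisms of $\sL$ are called \emph{linear spaces} and \emph{linear
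maps}. We regard $\sL$ as an $\X$-category with hom-objects $G[A,B]$.

An adjunction whose right adjoint is a (lax) symmetric monoidal functor is a
symmetric monoidal adjunction precisely when the mates of the structure maps of
the right adjoint are invertible \cite[\S1]{Ke:Doctr}. In particular
$FX\otimes FY\cong F(X\boxtimes Y)$. Transposing this isomorphism gives
\begin{equation}\label{eq:cot}
G[FX,E]\cong\uX(X,GE),\qquad\text{naturally in $E$.}
\end{equation}
\end{Para}

\begin{Exa}\label{exa:mon}
The setting of \cite[8.3.1]{Lu:Th} is the following, which we call the
\emph{monadic case}. The category $\X$ is finitely well-complete, and $\sL$ is
the category of algebras of a commutative monad on $\X$, assumed to have the
coequalizers that define tensor products of algebras. Then $\sL$ is symmetric
monoidal closed, $G[A,B]$ is the object of homomorphisms, and the
Eilenberg--Moore adjunction is monoidal \cite{Kock:Cl,Ja,Se}. It is symmetric
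because the structure maps of $F$ are induced by those of the monad. As $G$ is
faithful, creates limits, and preserves strong monomorphisms, the assumptions
of \ref{par:data} hold.
\end{Exa}

\begin{Para}\label{par:emb}
An \emph{embedding} is a strong monomorphism in $\sL$, that is, a monomorphism
with the diagonal fill-in property against all epimorphisms \cite{Ke:Mono}.
Equalizers, and hence sections, are embeddings. Embeddings are stable under
composition, pullback and intersection. If $gf$ is an embedding then so is $f$,
and an epic embedding is invertible. Right adjoints, such as $[B,-]$, preserve
strong monomorphisms.
\end{Para}

\begin{Para}\label{par:sep}
Put $A^*=[A,R]$, and let $d_A:A\to A^{**}$ be the canonical map, so that
$(d_A)^*\,d_{A^*}=1$. A linear space $E$ is \emph{separated} if $d_E$ is an
embedding. It suffices that there be some embedding $m:E\to B^*$ into a dual,
because $m=(d_B)^*\,m^{**}\,d_E$. Hence duals are separated. If $E$ is separated
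then so is every space that embeds in $E$, and so is $[B,E]$, which embeds in
$[B,E^{**}]\cong(B\otimes E^*)^*$.
\end{Para}

\begin{Para}\label{par:orth}
For a linear map $h:A\to A'$, write $h\perp E$ if $[h,E]$ is invertible. Then
$\sL(h,E)$ is bijective: each linear map $A\to E$ extends uniquely along $h$.
The objects $E$ with $h\perp E$ are closed under limits. They are also closed
under each $[B,-]$, since
\begin{equation}\label{eq:swap}
[B,[h,E]]\cong[h,[B,E]]\cong[B\otimes h,E].
\end{equation}
Let $\Sigma$ be the class of all $h$ for which $h^*$ is invertible. (It is the
same to ask that $h^{**}$ be invertible, since $h^*$ is a retract of
$h^{***}$.) A linear space $E$ is \emph{functionally complete} if $h\perp E$ for
all $h\in\Sigma$. By \eqref{eq:swap}, every dual is functionally complete.
\end{Para}

\section{Completion and its tensor product}

Fix a class $S\subseteq\Sigma$, and let $\C=\C(S)$ be the full subcategory of
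separated linear spaces $E$ such that $h\perp E$ for all $h\in S$. By
\ref{par:sep} and \ref{par:orth}, $\C$ contains all duals, including
$R\cong R^*$, and is closed under each $[B,-]$. Further, a limit of objects of
$\C$ lies in $\C$ whenever it embeds in a dual.

\begin{Prop}\label{prop:refl}
For each linear space $A$ there is a linear map $r_A:A\to QA$ with $QA\in\C$
such that $r_A\perp E$ for all $E\in\C$. Thus $\C$ is $\sL$-reflective in $\sL$,
and $r_A\in\Sigma$.
\end{Prop}

\begin{proof}
Call an embedding $M\to A^{**}$ \emph{admissible} if $M\in\C$ and $d_A$ factors
through it. The intersection $m:QA\to A^{**}$ of all admissible embeddings is
admissible. Write $d_A=m\,r_A$.

Let $f:A\to E$ be linear, with $E\in\C$. The pullback $M\to A^{**}$ of $d_E$
along $f^{**}$ is admissible, since $f^{**}d_A=d_Ef$. So $m$ factors through it,
and the composite $g:QA\to M\to E$ satisfies $g\,r_A=f$. If also $g'r_A=f$, let
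$e$ be the equalizer of $g$ and $g'$. Then $me$ is admissible, so $m$ factors
through $me$. Hence $e$ is split epi and $g=g'$.

Thus $\sL(r_A,E)$ is bijective for all $E\in\C$. Replacing $E$ by $[B,E]$ shows
that $\sL(B,[r_A,E])$ is bijective for every $B$, so $r_A\perp E$ by the Yoneda
lemma. This is the usual criterion for an enriched left adjoint
\cite[\S1.11]{Ke:Ba}. Taking $E=R$ gives $r_A\in\Sigma$.
\end{proof}

\begin{Cor}\label{cor:K}
The functionally complete spaces are the objects of $\C(\Sigma)$. In particular
they are separated, and they form an $\sL$-reflective subcategory.
\end{Cor}

\begin{proof}
Take $S=\Sigma$. If $E$ is functionally complete, then $1_E$ extends along
$r_E\in\Sigma$. So $r_E$ is a section, and $E$ embeds in the separated space
$QE$.
\end{proof}

\begin{Prop}[Day \cite{Day:Refl}]\label{prop:day}
The category $\C$ is symmetric monoidal closed, with tensor product
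$E\ctimes E'=Q(E\otimes E')$, unit $R$, and internal hom $[E,E']$. The adjunction
between $Q$ and the inclusion $J:\C\to\sL$ is symmetric monoidal.
\end{Prop}

\begin{proof}
Call $h$ an \emph{equivalence} if $h\perp E$ for all $E\in\C$. Equivalences are
inverted by $Q$, and are closed under composition and, by \eqref{eq:swap}, under
$\otimes$. Given a bracketed list of objects of $\C$, inserting $r$ at each
bracket therefore gives a natural equivalence $w$ from its $\otimes$-product to
its $\ctimes$-product. So each associativity, unit or symmetry isomorphism
$\alpha$ of $\otimes$ induces a unique natural isomorphism $\widehat\alpha$ with
$\widehat\alpha\,w=w\,\alpha$. Each coherence diagram for $\ctimes$ commutes after
composition with $w$, since the corresponding diagram for $\otimes$ commutes.
Hence it commutes.

The equations $\widehat\alpha\,w=w\,\alpha$ say that $J$ is symmetric monoidal,
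with structure maps $r_{E\otimes E'}$ and $1_R$. Their mates are
$Q(r_A\otimes r_B)$ and $r_R^{-1}$, which are invertible. So the adjunction is
symmetric monoidal (\ref{par:data}). Lastly,
$\C(E\ctimes E',E'')\cong\sL(E\otimes E',E'')\cong\C(E,[E',E''])$.
\end{proof}

\section{Pettis spaces and distributional completeness}

We now define the spaces in question and prove the main theorem. Throughout,
the distributions are the accessible ones.

\begin{Def}
Write $\rho_A:A\to KA$ for the reflection of \ref{cor:K}, the \emph{functional
completion}. The \emph{accessible distribution monad} is the $\X$-monad
$\tD=GKF$ induced by $F\dashv G$ and this reflection. Its unit is the
\emph{Dirac map} $\delta_X=G\rho_{FX}\cdot\eta_X$, and we denote its
multiplication by $\kappa$.
\end{Def}

\begin{Def}\label{def:pett}
Let $E$ be a linear space. Since $E^{**}$ is functionally complete, there is a
unique linear map $\theta_E:KFGE\to E^{**}$ with
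$\theta_E\,\rho_{FGE}=d_E\,\varepsilon_E$.
\begin{enumerate}
\item $E$ is \emph{Pettis} if it is separated and $G\theta_E$ factors through
$Gd_E$ in $\X$.
\item $E$ is \emph{distributionally complete} if $\rho_{FX}\perp E$ for all
$X\in\X$.
\end{enumerate}
\end{Def}

\begin{Rem}
These are the $\widetilde{\mathbb D}$-Pettis and
$\widetilde{\mathbb D}$-distributionally complete spaces of \cite{Lu:Th}. The map
$\xi_E$ used there is $G(i_E\cdot K\varepsilon_E)$, where $i_E:KE\to E^{**}$
extends $d_E$. It equals $G\theta_E$ because
$i_E\cdot K\varepsilon_E\cdot\rho_{FGE}=d_E\,\varepsilon_E$. For a map
$f:X\to GE$, the composite $\theta_E\cdot KFf$ is the weak, or Dunford, integral
of $f$.
\end{Rem}

\begin{Thm}\label{thm:main}
Suppose given data as in \textnormal{\ref{par:data}}.
\begin{enumerate}
\item For a separated linear space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is Pettis;
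\item there is a linear map $c:C\to E$ such that $C$ is functionally complete
and $Gc$ has a section in $\X$;
\item $E$ is distributionally complete.
\end{enumerate}
\item The Pettis spaces form an $\sL$-reflective, and hence $\X$-reflective, full
subcategory of $\sL$.
\item This subcategory is symmetric monoidal closed, and the reflection is a
symmetric monoidal adjunction.
\end{enumerate}
\end{Thm}

The proof rests on the following variant of the four lemma.

\begin{Lem}\label{lem:four}
Let $h:A\to B$ and $C\xrightarrow{c}E\xrightarrow{m}N$ be linear maps, with
$h\perp C$ and $h\perp N$. If $[A,c]$ is epi and $m$ is an embedding, then
$h\perp E$.
\end{Lem}

\begin{proof}
The outer vertical maps in the commutative diagram
\[
\xymatrix@C=9ex{
[B,C]\ar[r]^{[B,c]}\ar[d]_{\cong} & [B,E]\ar[r]^{[B,m]}\ar[d]^{[h,E]}
  & [B,N]\ar[d]^{\cong}\\
[A,C]\ar[r]_{[A,c]} & [A,E]\ar[r]_{[A,m]} & [A,N]
}
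\]
are invertible. The left square shows that $[h,E]$ is epi. Since $[B,m]$ is an
embedding, the right square shows that $[h,E]$ is an embedding. So it is
invertible.
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
(a)$\Rightarrow$(b). Put $C=KFGE$, and suppose that $G\theta_E=Gd_E\cdot a$.
Transposing gives $\theta_E\,\varepsilon_C=d_E\,\overline a$, where
$\overline a:FGC\to E$. As $\varepsilon_C$ is epi and $d_E$ is an embedding, there
is a linear map $c:C\to E$ with $d_E\,c=\theta_E$. Composing with $\rho_{FGE}$ and
cancelling $d_E$ gives $c\,\rho_{FGE}=\varepsilon_E$. Hence
$Gc\cdot\delta_{GE}=G\varepsilon_E\cdot\eta_{GE}=1$.

(b)$\Rightarrow$(c). By \eqref{eq:cot}, $G[FX,c]\cong\uX(X,Gc)$ is split epi, so
$[FX,c]$ is epi. Apply \ref{lem:four} with $h=\rho_{FX}\in\Sigma$ and $m=d_E$.

(c)$\Rightarrow$(a). Extend $\varepsilon_E$ along $\rho_{FGE}$ to a linear map $c$.
Then $d_E\,c\,\rho_{FGE}=d_E\,\varepsilon_E$, so $d_E\,c=\theta_E$.

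This proves 1, and shows that the Pettis spaces are the objects of $\C(S)$ for
$S=\{\rho_{FX}\mid X\in\X\}\subseteq\Sigma$. Statements 2 and 3 are therefore
instances of \ref{prop:refl} and \ref{prop:day}. Applying $G$ to the
isomorphisms $[r_A,E]$ gives the $\X$-enriched reflection.
\end{proof}

\section{Separated algebras}

The third approach to integration is through $\tD$-algebras. In this section we
work in the monadic case \ref{exa:mon}, where each algebra has an underlying
linear space, and we apply \ref{thm:main}(b) to its structure map.

\begin{Para}\label{par:c}
For a Pettis space $E$, let $c_E:KFGE\to E$ be the unique linear map with
$c_E\,\rho_{FGE}=\varepsilon_E$. Functionally complete spaces are Pettis, and the
multiplication of $\tD$ is $\kappa_X=Gc_{KFX}$. Suppose that $A$ is any linear
space and that $c:KFGA\to A$ is linear with $c\,\rho_{FGA}=\varepsilon_A$. Then
\begin{equation}\label{eq:hom}
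h\,c=c_E\cdot KFGh\qquad\text{for every linear $h:A\to E$,}
\end{equation}
since both sides extend $h\,\varepsilon_A=\varepsilon_E\cdot FGh$ along
$\rho_{FGA}$.

The morphism of $\X$-monads $G\rho F:GF\to\tD$ induces an $\X$-functor
$U:\X^{\tD}\to\sL$, given by $U(Z,a)=(Z,a\cdot G\rho_{FZ})$. We call an algebra
\emph{separated} if its image under $U$ is so.
\end{Para}

\begin{Thm}\label{thm:alg}
The assignment $E\mapsto WE=(GE,Gc_E)$ is an isomorphism of $\X$-categories from
the Pettis spaces to the separated $\tD$-algebras, with inverse $U$. The separated
algebras are $\X$-reflective in $\X^{\tD}$.
\end{Thm}

\begin{proof}
The unit law for $WE$ is $Gc_E\cdot\delta_{GE}=1$, and the associative law is
\eqref{eq:hom} with $A=KFGE$, $c=c_A$ and $h=c_E$. Since
$Gc_E\cdot G\rho_{FGE}=G\varepsilon_E$, we have $UWE=E$.

Let $(Z,a)$ be any algebra, and put $A=U(Z,a)$. The map $a$ is a homomorphism
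from the free algebra $WKFZ$, so $a=Gc$ for a linear map $c:KFZ\to A$. It has the
section $\delta_Z$, and $c\,\rho_{FZ}=\varepsilon_A$ by the definition of $U$. If
$A$ is separated, then $A$ is Pettis by \ref{thm:main}(b) and $c=c_A$, so that
$(Z,a)=WA$.

Whether or not $A$ is separated, \eqref{eq:hom} shows that every linear map from
$A$ to a Pettis space $E$ is a homomorphism $(Z,a)\to WE$. So $U$ is bijective on
morphisms into separated algebras. Cotensors of algebras are formed pointwise,
and $U$ preserves them. The cotensor of $WE$ by $Y\in\X$ thus has underlying
linear space $[FY,E]$, which is separated. Applying the bijection to these
cotensors, we find by the Yoneda lemma that
$U:\X^{\tD}((Z,a),WE)\to G[A,E]$ is invertible in $\X$. This gives the isomorphism
of $\X$-categories. It also shows that $U$, followed by the reflection of
\ref{thm:main}, is left $\X$-adjoint to $W$.
\end{proof}

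\begin{Rem}
The three integrals of a map $f:X\to GE$ into a Pettis space are all given by
$f^\sharp=c_E\cdot KFf$. This is the unique linear map with
$Gf^\sharp\cdot\delta_X=f$. It is the Pettis integral, since
$d_E\,f^\sharp=\theta_E\cdot KFf$. And $Gf^\sharp=Gc_E\cdot\tD f$ is the integral in
the algebra $WE$.
\end{Rem}

\section{The Fubini theorems}

We return to the setting of \ref{par:data}, and deduce the Fubini theorems of
\cite[\S\S7.6, 8.7]{Lu:Th}. The plan, that of passing through the monoidal
reflection $K$, is the one used there and in \cite{Lu:Fu}.

\begin{Para}
Let $t'':X\boxtimes\tD Y\to\tD(X\boxtimes Y)$ be the strength of the $\X$-functor
$\tD$, and let $t':\tD X\boxtimes Y\to\tD(X\boxtimes Y)$ be obtained from it by
symmetry. The monad is \emph{commutative} if the two maps
$\kappa\cdot\tD t'\cdot t''$ and $\kappa\cdot\tD t''\cdot t'$ from
$\tD X\boxtimes\tD Y$ to $\tD(X\boxtimes Y)$ agree. The \emph{natural distribution
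monad} is the $\X$-monad $D=G(-)^{**}F$.
\end{Para}

\begin{Thm}\label{thm:fub}
The monad $\tD$ is commutative. If $d_{(FX)^*}$ is invertible for every $X\in\X$,
then $D\cong\tD$ as $\X$-monads, so that $D$ is commutative too.
\end{Thm}

\begin{proof}
By \ref{prop:day} with $S=\Sigma$, the monad $K$ is symmetric monoidal, with
structure maps $n:KA\otimes KB\to K(A\otimes B)$ satisfying
$n(\rho\otimes\rho)=\rho$. So is $\tD$, being induced by a composite of symmetric
monoidal adjunctions. Its structure map is $m=Gn\cdot\phi$, where $\phi$ is that
of $G$ and we suppress $FX\otimes FY\cong F(X\boxtimes Y)$.

The strength $s:A\otimes KB\to K(A\otimes B)$ of the $\sL$-functor $K$ satisfies
$s(1\otimes\rho)=\rho$, because $\rho$ is $\sL$-natural. Since
$A\otimes\rho_B\in\Sigma$, it follows that $s=n(\rho\otimes1)$. Composing the
strengths of $G$, $K$ and $F$, we get
\[
t''=Gs\cdot\phi\cdot(\eta\boxtimes1)=m\,(\delta\boxtimes1),
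\qquad\text{and by symmetry}\qquad t'=m\,(1\boxtimes\delta).
\]
As $m$ is natural and $\kappa$ is monoidal,
\[
\kappa\cdot\tD t'\cdot t''
=\kappa\cdot\tD m\cdot m\cdot(\delta_{\tD X}\boxtimes\tD\delta_Y)
=m\cdot(\kappa\boxtimes\kappa)\cdot(\delta_{\tD X}\boxtimes\tD\delta_Y)=m.
\]
Symmetrically $\kappa\cdot\tD t''\cdot t'=m$, so $\tD$ is commutative.

The extensions $i_A:KA\to A^{**}$ of the maps $d_A$ form a morphism of
$\sL$-monads. Indeed, naturality and compatibility with strength and
multiplication are equations between maps into duals, and they hold after
composition with $\rho_A$, $B\otimes\rho_A$ and $\rho_{KA}$, respectively, all of
which lie in $\Sigma$. If $d_{(FX)^*}$ is invertible, then so is its retraction
$(d_{FX})^*$. Thus $d_{FX}$ lies in $\Sigma$ and has functionally complete
codomain, so it is a functional completion of $FX$. Hence $i_{FX}$ is invertible,
and $GiF:\tD\to D$ is an isomorphism.
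\end{proof}

\begin{Cor}\label{cor:fub}
Let $(Z,a)$ be a $\tD$-algebra and let $f:X\boxtimes Y\to Z$. The two iterated
integrals
\[
a\cdot\tD(a\cdot\tD f\cdot t')\cdot t''\qquad\text{and}\qquad
a\cdot\tD(a\cdot\tD f\cdot t'')\cdot t'
\]
are both equal to $a\cdot\tD f\cdot m:\tD X\boxtimes\tD Y\to Z$.
\end{Cor}

\begin{proof}
Since $a\cdot\tD a=a\cdot\kappa$ and $\kappa$ is natural, the first is
$a\cdot\tD f\cdot\kappa\cdot\tD t'\cdot t''=a\cdot\tD f\cdot m$. The second is
treated likewise.
\end{proof}

\begin{Exa}
For real or complex convergence vector spaces, $(FX)^*$ is the space of
continuous scalar functions on the convergence space $X$, with continuous
convergence. Butzmann \cite{Bu} proved that it is always reflexive. So
$D\cong\tD$, and \ref{thm:main}, \ref{thm:alg} and \ref{cor:fub} apply to
integration against arbitrary continuous linear functionals on these function
spaces.
\end{Exa}

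\end{document}
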